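\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\Ddg}{\mathsf D^b_{\mathrm{dg}}}
\newcommand{\Dsg}{\mathsf D_{\mathrm{sg}}}
\newcommand{\Kb}{\mathsf K^b}
\newcommand{\ZZ}{\mathbb Z}
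\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title[Beyond Koszul duality]{Beyond Koszul duality: derived categories of
graded algebras and two conjectures of Bouhada}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouhada proved that the graded modules over a finite-dimensional Koszul algebra
are derived equivalent to an exact category of finite homological dimension.
He deduced descriptions of the ungraded derived and singularity categories as
triangulated hulls of orbit categories, and conjectured that such descriptions
exist for all finite-dimensional graded algebras. We settle both conjectures.
For derived categories the Koszul hypothesis can be removed: an explicit tilting
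subcategory exists whenever the degree zero part has finite global dimension.
For Koszul algebras the exact category can be replaced by an abelian length
category of finite global dimension, even when the Koszul dual is not coherent.
For singularity categories the conjecture fails for an algebra of dimension $11$,
whatever the exact category and whatever the acting group.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. All categories and functors are $k$-linear. Let
$\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_\ell$ be a finite-dimensional graded
algebra with $\Lambda_\ell\ne0$. We write $\gr\Lambda$ and $\md\Lambda$ for the
categories of finite-dimensional graded and ungraded left modules, and
$\Dsg(\Lambda)=\Db(\md\Lambda)/\Kb(\operatorname{proj}\Lambda)$.

If a group $G$ acts on a dg category $\cC$, the dg orbit category $\cC/G$ has
morphism complexes $\bigoplus_{g}\Hom^\bullet(gX,Y)$. Its triangulated hull is
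$\hull(\cC/G)=H^0(\operatorname{pretr}(\cC/G))$; see \cite{Ke}. As in \cite{B1},
the dg enhancement $\Ddg(\cE)$ of the derived category of an exact category $\cE$
is taken up to quasi-equivalence, so an action may be given on any model of it.

\subsection*{Previous results}
Let $\Lambda$ be Koszul, with Koszul dual $\Lambda^!$. Then
$\gldim\Lambda^!=\ell$. Beilinson, Ginzburg and Soergel
\cite[Theorem 2.12.6]{BGS} identified $\Db(\gr\Lambda)$ with the bounded derived
category of finitely generated graded $\Lambda^!$-modules when $\Lambda^!$ is
noetherian. Mart\'inez-Villa and Saor\'in \cite{MS} treated coherent $\Lambda^!$.
Bouhada \cite[Theorems 3.10 and 4.4]{B1} removed all conditions on $\Lambda^!$.
For the exact category $\cE$ of coperfect graded $\Lambda^!$-modules, which has
finite homological dimension, he proved
\begin{equation}\label{eq:B}
\Db(\cE)\simeq\Db(\gr\Lambda),\qquad
\hull\bigl(\Ddg(\cE)/\ZZ\bigr)\simeq\Db(\md\Lambda).
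\end{equation}
He also proved an analogue for $\Dsg(\Lambda)$ \cite[Theorem 4.7]{B1}. (For
related hull constructions see \cite{Ke,KY}.) In the sequel \cite{B2} he showed
that this $\cE$ is abelian if and only if $\Lambda^!$ is graded co-coherent. That
condition can fail \cite[Remark 3.6]{B1}.

For an arbitrary finite-dimensional algebra $\Lambda=kQ/I$ graded by path length,
Conjectures 1 and 2 of \cite{B1} predict the following.
\begin{enumerate}
\item[(C1)] $\Db(\md\Lambda)\simeq\hull(\Ddg(\cE)/G)$ for some exact category
$\cE$ of finite homological dimension and some group $G$ acting on $\Ddg(\cE)$.
\item[(C2)] The same holds with $\Dsg(\Lambda)$ in place of $\Db(\md\Lambda)$.
\end{enumerate}
Both were known for Koszul algebras. By work of Yamaura \cite{Ya}, (C2) was also
known for self-injective algebras with a Gorenstein parameter. The general
description in \cite[Theorem 7.2]{B1} uses a category equivalent to $\gr\Lambda$,
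which has finite homological dimension only if $\gldim\Lambda<\infty$.

\subsection*{New results}
Our first theorem removes the Koszul hypothesis from \eqref{eq:B}, and finds the
exact condition that replaces it. In Section~\ref{sec:A} we write down graded
modules $T_n$, $n\in\ZZ$. Let $\cT=\add\{T_n\}$, with the split exact structure.

\begin{main}\label{A}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\gldim\Lambda_0<\infty$.
\item[(ii)] The inclusion $\cT\subset\gr\Lambda$ induces an equivalence
$\Db(\cT)=\Kb(\cT)\to\Db(\gr\Lambda)$.
\item[(iii)] $\Db(\gr\Lambda)\simeq\Db(\cE)$ for some exact category $\cE$ of
finite homological dimension.
\end{enumerate}
If they hold, then $\hull(\Ddg(\cT)/\ZZ)\simeq\Db(\md\Lambda)$. In particular
\textup{(C1)} is true, with $G=\ZZ$.
\end{main}

Our second theorem is new already for Koszul algebras: it replaces ``exact'' by
``abelian'' in \eqref{eq:B}, with no coherence assumption. Suppose that
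$\Lambda_0$ is semisimple. Let $\cA$ be the category of bounded complexes
\[
\cdots\to X^{-2}\to X^{-1}\to X^0\to X^1\to X^2\to\cdots
\]
in $\gr\Lambda$, with chain maps as morphisms, such that
\begin{itemize}
\item for $i<0$, $X^i$ is injective with socle in degree $\ell-i$;
\item $X^0$ is any module living in degrees $0,\dots,\ell$;
\item for $i>0$, $X^i$ is projective and generated in degree $-i$.
\end{itemize}

\begin{main}\label{B}
The category $\cA$ is a Hom-finite abelian length category. Totalization
\[
\Tot\colon\Db(\cA)\longrightarrow\Db(\gr\Lambda)
\]
is an equivalence if and only if $\Lambda$ is Koszul. In that case
$\gldim\cA=\ell$ and $\hull(\Ddg(\cA)/\ZZ)\simeq\Db(\md\Lambda)$.
\end{main}

In both theorems $\ZZ$ acts through the grading shift of $\Lambda$. Unlike the
category of coperfect modules, $\cT$ and $\cA$ need not be preserved by this
action up to suspension. In the generality of Theorem~\ref{A} this cannot be
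avoided (Remark~\ref{rem:periodic}).

Our third theorem shows that for singularity categories the Koszul hypothesis
cannot be removed. Let $Q$ have two vertices $1,2$, a loop $x$ at $1$, a loop $y$
at $2$, and an arrow $\alpha\colon2\to1$. Composing paths from right to left, put
\[
\Gamma=\CC Q/(x^5,\ y^4,\ x\alpha-\alpha y,\ x^2\alpha).
\]
This algebra has dimension $11$ and is graded by path length.

\begin{main}\label{C}
There is no exact category $\cE$, of finite or infinite homological dimension,
with an action of a group $G$ on $\Ddg(\cE)$ such that $\hull(\Ddg(\cE)/G)$ is
triangle equivalent to $\Dsg(\Gamma)$. In particular \textup{(C2)} is false.
\end{main}

The algebra $\Gamma$ is not Iwanaga--Gorenstein, and we do not decide (C2) for
Iwanaga--Gorenstein algebras.

Several ingredients are borrowed. Cutting a graded derived category at an internal
degree is Orlov's method \cite{Or}, and truncated projectives are the tilting
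objects of \cite{Ya}. Our $T_n$ for $n>\ell$ are a variant of the universal
extensions in \cite{HP}. The two tails of an object of $\cA$ are linear complexes
as in \cite{MS,MOS}. The proof of Theorem~\ref{C} uses covering theory in the
style of \cite{Ga}, the structure of locally finite triangulated categories
\cite{XZ,Am}, and Kaplansky's positivity theorem.

\section{Preliminaries}

The grading shift is $M(n)_i=M_{n+i}$, and $D=\Hom_k(-,k)$. Put $P_n=\Lambda(-n)$
and $I_n=(D\Lambda)(-n)$. These modules live in degrees $[n,n+\ell]$ and
$[n-\ell,n]$ respectively, and
\[
\Hom(P_n,M)=M_n,\qquad \Hom(M,I_n)=D(M_n).
\]
In Sections 2--4, $\Hom$ and $\Ext$ of modules are taken in $\gr\Lambda$. We write
$\overline M=M/M_{>\ell}$.

\begin{lemma}\label{lem:deg}
Let $M$ live in degrees $\ge a$ and $N$ in degrees $\le b$. If $a>b$, then
$\Ext^*(M,N)=0$. If $\Lambda_0$ is semisimple, then $\Ext^p(M,N)=0$ for $p>b-a$.
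\end{lemma}

\begin{proof}
The $p$-th term of the minimal projective resolution of $M$ lives in degrees
$\ge a$, and in degrees $\ge a+p$ if $\Lambda_0$ is semisimple.
\end{proof}

Applying this to $M_{>\ell}$ gives, for every $M$,
\begin{equation}\label{eq:bar}
\Ext^*(\overline M,N)\cong\Ext^*(M,N)\qquad\text{if $N$ lives in degrees $\le\ell$.}
\end{equation}

The next lemma is essentially \cite[Theorem 4.1(1)]{B1}.

\begin{lemma}\label{lem:hull}
If $\Ddg(\cE)$ is quasi-equivalent to $\Ddg(\gr\Lambda)$, then the grading shift
defines an action of $\ZZ$ on $\Ddg(\cE)$ with
$\hull(\Ddg(\cE)/\ZZ)\simeq\Db(\md\Lambda)$.
\end{lemma}

\begin{proof}
Use as a model the dg category $\cC$ of right bounded complexes of projectives in
$\gr\Lambda$ with bounded cohomology. The grading shift acts strictly on $\cC$.
Forgetting the grading gives a dg functor on $\cC/\ZZ$, with maps
\[
\textstyle\bigoplus_n\Hom^\bullet(P(n),P')\to\Hom^\bullet_{\md\Lambda}(P,P').
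\]
These are quasi-isomorphisms, because they become isomorphisms when $P'$ is
replaced by a quasi-isomorphic bounded complex. So
$\hull(\cC/\ZZ)\to\Db(\md\Lambda)$ is fully faithful. Its image is a triangulated
subcategory containing the simple modules, as these are $\Lambda_0$-modules.
Hence it is an equivalence.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

For $n\le\ell$ put $T_n=\overline{P_n}$. For $n>\ell$ let $F_n\to I_n$ be a
projective cover, and let $T_n$ be the fibre product
\[
T_n=I_n\times_{\overline{I_n}}\overline{F_n}.
\]
Thus $T_n=P_n$ for $n\le0$ and $T_n=I_n$ for $n>2\ell$. For $n>\ell$ the two
projections give exact sequences
\begin{equation}\label{eq:T}
0\to K_n\to T_n\to I_n\to0,\qquad
0\to(I_n)_{>\ell}\to T_n\to\overline{F_n}\to0,
\end{equation}
where $K_n\subset\overline{F_n}$ lives in degrees $\le\ell$.

\begin{lemma}\label{lem:rigid}
$\Ext^p(T_m,T_n)=0$ for all $m,n\in\ZZ$ and $p>0$.
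\end{lemma}

\begin{proof}
By definition, or by the second sequence in \eqref{eq:T}, we have
$\overline{T_m}\cong\overline P$ with $P$ projective. If $N$ lives in degrees
$\le\ell$, then \eqref{eq:bar} gives $\Ext^p(T_m,N)\cong\Ext^p(P,N)=0$. Every
$T_n$ is either such an $N$, or has such an $N$ as a submodule with injective
quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:rigid} and d\'evissage,
$\Kb(\cT)\to\Db(\gr\Lambda)$ is fully faithful. Its essential image $\mathcal U$
is thick, since $\Kb(\cT)$ is idempotent complete \cite{BS}. Every graded module
is filtered by modules concentrated in one degree. So it suffices to show, for
each $n$, that the modules concentrated in degree $n$ lie in $\mathcal U$.

For $n\le\ell$ use descending induction. The kernel of $T_n\to\Lambda_0(-n)$ lives
in degrees $n+1,\dots,\ell$, so $\Lambda_0(-n)\in\mathcal U$. Every
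$\Lambda_0$-module has finite projective dimension, and the claim follows for $n$.

For $n>\ell$ use ascending induction. By \eqref{eq:T}, $T_n$ has the submodule
$(D\Lambda_0)(-n)$, and the quotient lives in degrees $<n$. So
$(D\Lambda_0)(-n)\in\mathcal U$. Every $\Lambda_0$-module has finite injective
dimension, and the claim follows for $n$.

(ii)$\Rightarrow$(iii) holds because $\cT$ has homological dimension $0$.

(iii)$\Rightarrow$(i). For $X,Y\in\Db(\cE)$ we have $\Hom(X,Y[p])=0$ for $p\gg0$.
Take $X=Y=S$, where $S=\Lambda_0/\rad\Lambda_0$ is placed in degree $0$. The
degree $0$ part of the minimal graded projective resolution of $S$ is a
$\Lambda_0$-projective resolution. Thus $\Ext^p_{\Lambda_0}(S,S)=\Ext^p(S,S)=0$
for $p\gg0$.

The functor in (ii) comes from the inclusion of dg categories of complexes. So
Lemma~\ref{lem:hull} gives the statement on hulls. In (C1), $\Lambda_0$ is
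semisimple, so (i) holds.
\end{proof}

\begin{remark}
In \cite{B1} exact categories are taken to be subcategories of abelian categories
with the two-out-of-three property for short exact sequences. Our $\cT$ is of this
kind. Since $\Hom(T_m,T_n)=0$ for $|m-n|>2\ell$, it is the category of projectives
in the abelian category $\mathcal M$ of finite-dimensional $\cT$-modules. Then
$T\mapsto\Hom_{\mathcal M}(T,-)$ embeds $\cT$ in the opposite of the abelian
category of finitely presented functors $\mathcal M\to\md k$. These functors are
representable and exact, hence projective and injective. So a short exact sequence
with two terms in $\cT$ splits, and its third term is in $\cT$.
\end{remark}

\begin{remark}\label{rem:periodic}
Let $\Lambda=k[x,y]/(x^2,y^3)$. Suppose that $\mathcal X$ generates
$\Db(\gr\Lambda)$ and that $\Hom(\mathcal X,\mathcal X[r])=0$ for $|r|>d$. Then
$\sigma\mathcal X\neq\mathcal X$ for every $\sigma=(a)[b]$ with $a\ne0$. Indeed,
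$k$ is built from finitely many objects of $\mathcal X$. So invariance would give
a constant $c$ with $\Hom(k,\sigma^jk[r])=0$ for all $j\in\ZZ$ and $|r|>c$. But
for $m>0$ divisible by $3a$, the group $\Ext^p(k,k(-m))$ is nonzero both for $p=m$
and for $p=2m/3$, and $m/3$ is unbounded.
\end{remark}

\section{Proof of Theorem \ref{B}}

In this section $\Lambda_0$ is semisimple, and $\Hom_{\mathsf D}$ denotes
morphisms in $\Db(\gr\Lambda)$. Recall that $\Lambda$ is Koszul if and only if
$\Ext^p(\Lambda_0,\Lambda_0(-m))=0$ for $p\ne m$. In that case $\Lambda_0$ has a
linear projective resolution on both sides \cite[\S\S2.1--2.2]{BGS}.

Let $\cC_i\subset\gr\Lambda$ be the category of modules allowed as the $i$-th term
of an object of $\cA$. Thus $\cC_i=\add P_{-i}$ for $i>0$ and
$\cC_i=\add I_{\ell-i}$ for $i<0$. For every $i$,
\begin{equation}\label{eq:supp}
\text{the objects of $\cC_i$ live in degrees $[-i,\ell-i]$.}
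\end{equation}
For $i\ne0$ the category $\cC_i\simeq\md\Lambda_0$ is semisimple, and $\cC_0$ is a
Serre subcategory. So each $\cC_i$ is closed under kernels and cokernels in
$\gr\Lambda$. Hence $\cA$ is abelian, with termwise kernels and cokernels. It is
Hom-finite and its objects have finite length.

Brutal truncations filter every object of $\cA$ by \emph{stalks} $C[-i]$ with
$C\in\cC_i$. In particular the simple objects are stalks. Totalization of bounded
double complexes is a dg functor that preserves acyclicity. It induces the functor
$\Tot$.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(a)] $\Ext^*(\cC_i,\cC_j)=0$ for $i>j$.
\item[(b)] For $X,Y\in\cA$ we have $\Hom_{\mathsf D}(X,Y[r])=0$ unless
$0\le r\le\ell$.
\item[(c)] The functor $\cA\to\Db(\gr\Lambda)$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\in\cC_i$ and $C'\in\cC_j$.

(a) If $i>0$, then $C\in\add P_{-i}$, and $C'_{-i}=0$ by \eqref{eq:supp}. If
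$i\le0$, then $C'\in\add I_{\ell-j}$, and $C_{\ell-j}=0$.

(b) We may take $X=C[-i]$ and $Y=C'[-j]$. The group is then $\Ext^{r+i-j}(C,C')$.
If it is nonzero, then $i\le j$ by (a). Also $0\le r+i-j\le(\ell-j)+i$ by
Lemma~\ref{lem:deg} and \eqref{eq:supp}. Hence $0\le r\le\ell$.

(c) We claim that $\Hom_{\Kb}(X,Y[r])\to\Hom_{\mathsf D}(X,Y[r])$ is bijective for
$r\le0$ and injective for $r=1$. For stalks it is always injective. It can fail to
be surjective only if $r+i-j>0$ and $i\le j$, which forces $r>0$. The five lemma
extends the claim to all $X,Y\in\cA$. Finally, all homotopies $X^i\to Y^{i-1}$
vanish by (a).
\end{proof}

For $i\ge1$ put $S_i=\Lambda_0(-\ell-i)[i]$. Whether or not $\Lambda$ is Koszul,
\begin{equation}\label{eq:S}
\Hom_{\mathsf D}(S_i,Y[r])=0\qquad\text{for }Y\in\cA,\ r\ne0.
\end{equation}
To see this, take $Y=C[-j]$ with $C\in\cC_j$. If $j\ge0$, apply
Lemma~\ref{lem:deg}. If $j<0$, then $C\in\add I_{\ell-j}$, so the group vanishes
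unless $j=-i$ and $r=0$.

For $b\ge1$ let $\cA_b\subset\cA$ be the Serre subcategory of complexes with
$X^i=0$ for $i>b$. Call $Q\in\cA_b$ \emph{good} if $\Hom_{\mathsf D}(Q,Y[r])=0$
for all $Y\in\cA_b$ and $r\neq0$.

\begin{lemma}\label{lem:good}
If $\Lambda$ is Koszul, every simple object of $\cA_b$ is a quotient of a good
object.
\end{lemma}

\begin{proof}
A complex maps onto the stalk of its first term. So it suffices to construct good
complexes whose first terms are $I_{\ell+i}$ in degree $-i$ (for $i\ge1$),
$\overline{P_n}$ in degree $0$ (for $0\le n\le\ell$), and $P_{-i}$ in degree $i$
(for $1\le i\le b$).

\emph{The first family.} By Koszulity, the minimal injective resolution
$J^0\to J^1\to\cdots$ of $\Lambda_0(-\ell-i)$ has $J^0=I_{\ell+i}$ and
$J^p\in\add I_{\ell+i-p}$. Let $M$ be the image of $J^{i-1}\to J^i$. As a
submodule of $J^i\in\add I_\ell$, it lies in $\cC_0$. Hence
\[
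Q=(J^0\to\dots\to J^{i-1}\to M),
\]
placed in degrees $-i,\dots,0$, lies in $\cA_b$. It is quasi-isomorphic to $S_i$,
so it is good by \eqref{eq:S}.

\emph{The other two families.} Let $-b\le n\le\ell$ and $i=\max(0,-n)$. Consider
the right module $V=\Lambda(n)/\Lambda(n)_{>i}$. Index its minimal projective
resolution as
\[
\cdots\to L_{i+2}\to L_{i+1}\to L_i=\Lambda(n)\to V\to0.
\]
For $m>i$, minimality shows that $L_m$ is generated in degrees $\ge m$. On the
other hand $V$ is filtered by semisimple modules in degrees $\le i$. So Koszulity
shows that $L_m$ is generated in degrees $\le m$. Thus $L_m$ is generated in
degree $m$, and its graded $\Lambda$-dual $L_m^*$ lies in $\cC_m$. Form the
complex of projectives
\[
\widetilde Q=(P_n=L_i^*\to L_{i+1}^*\to\dots\to L_b^*)
\]
in degrees $i,\dots,b$. The first differential kills $(P_n)_{>\ell}$, by
\eqref{eq:supp}. Replacing $P_n$ by $\overline{P_n}$ therefore gives a complex
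$Q\in\cA_b$ with the required first term.

We test $Q$ against a stalk $C[-j]$, where $C\in\cC_j$ and $j\le b$. If $j<i$, all
groups vanish by Lemma~\ref{lem:A}(a). Let $j\ge i$. Then $C$ lives in degrees
$\le\ell$, so by \eqref{eq:bar}
\[
\Hom_{\mathsf D}(Q,C[-j][r])=H^{r-j}\Hom^\bullet(\widetilde Q,C).
\]
If $j=0$, this Hom complex is concentrated in degree $0$, by
Lemma~\ref{lem:A}(a). If $j\ge1$, we may take $C=\Lambda(j)$. Then
$\Hom(L_m^*,C)=(L_m)_j$, and $(L_m)_j=0$ for $m>b$. So the Hom complex is the
internal degree $j$ part of the whole resolution of $V$, with $(L_m)_j$ in degree
$-m$. Its only cohomology is $V_j$, in degree $-i$, and $V_j=0$ for $j>i$. In all
cases the group vanishes for $r\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Lambda$ be Koszul. If $Q$ is good, then
$\Hom_\cA(Q,-)=\Hom_{\mathsf D}(Q,-)$ is exact on $\cA_b$, so $Q$ is projective in
$\cA_b$. By Lemma~\ref{lem:good} and induction on length, every object of $\cA_b$
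is a quotient of a good object. Dimension shifting, starting from
Lemma~\ref{lem:A}(c), shows that $\Tot$ induces isomorphisms
\[
\Ext^r_{\cA_b}(X,Y)\cong\Hom_{\mathsf D}(X,Y[r])\qquad(X,Y\in\cA_b,\ r\in\ZZ).
\]
Any finite set of objects of $\cA$ lies in some $\cA_b$, so
$\Ext^r_\cA=\varinjlim_b\Ext^r_{\cA_b}$. Hence $\Tot$ is fully faithful.

Its image contains the modules living in degrees $[0,\ell]$, the categories
$\add P_n$ for $n<0$, and the categories $\add I_n$ for $n>\ell$. By descending
induction on $n<0$, it contains the simple tops of the summands of $P_n$. By
ascending induction on $n>\ell$, it contains the simple socles of the summands of
$I_n$. So it contains all simple modules, and $\Tot$ is an equivalence.

Lemma~\ref{lem:A}(b) gives $\gldim\cA\le\ell$. Equality holds because
\[
\Ext^\ell_\cA\bigl(P_{-1}[-1],\,P_{-1-\ell}[-1-\ell]\bigr)
=\Hom(P_{-1},P_{-1-\ell})=\Lambda_\ell\ne0.
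\]
Lemma~\ref{lem:hull} gives the statement on hulls.

Conversely, let $\Tot$ be an equivalence, and write $S_i\cong\Tot X$. By
\eqref{eq:S}, $\Hom(X,Y[r])=0$ for $Y\in\cA$ and $r\ne0$. Taking $r<0$ shows
$H^{>0}(X)=0$. Then $\Hom(H^0X,-)=\Hom(X,-)$ is exact on $\cA$. So $H^0X$ is
projective and $X\cong H^0X\oplus\tau_{<0}X$. Taking $r>0$ shows $\tau_{<0}X=0$.
Thus each $S_i$ is isomorphic to an object of $\cA$. Now \eqref{eq:S} gives
$\Hom_{\mathsf D}(S_i,S_j[r])=0$ for all $i,j\ge1$ and $r\ne0$. This says that
$\Ext^p(\Lambda_0,\Lambda_0(i-j))=0$ for $p\ne j-i$. So $\Lambda$ is Koszul.
\end{proof}

\begin{example}
If $\ell=1$, then $\cA$ is hereditary. For $\Lambda=k[x]/(x^2)$ it is the category
of finite-dimensional representations of the quiver
$\cdots\to\bullet\to\bullet\leftarrow\bullet\to\bullet\to\cdots$, which has exactly
one reversed arrow.
\end{example}

\section{Covers of triangulated categories}

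From now on $k=\CC$. The following definition records all that we use about orbit
categories.

\begin{definition}
Let $G$ be a group. A \emph{$G$-cover} is a triangle functor $\pi\colon\cD\to\cS$
with decompositions
\[
\textstyle\Hom(\pi X,\pi Y)=\bigoplus_{g\in G}\Hom(\pi X,\pi Y)_g\qquad(X,Y\in\cD)
\]
such that:
\begin{enumerate}
\item degrees multiply under composition;
\item $\pi$ identifies $\Hom(X,Y)$ with the component of degree $1$;
\item for each $g\in G$ there are a triangle autoequivalence of $\cD$, also
written $g$, and a natural isomorphism $\pi X\to\pi(gX)$ of degree $g$.
\end{enumerate}
\end{definition}

We do not require $\pi$ to be dense. The functor
$\Db(\cE)\to\hull(\Ddg(\cE)/G)$ is a $G$-cover whose image generates the target.

The inverse of an isomorphism of degree $g$ has degree $g^{-1}$. So a map
$\pi X\to\pi Y$ of degree $g$ may be read in $\cD$, either as $gX\to Y$ or as
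$X\to g^{-1}Y$. Likewise, a chain of homogeneous maps becomes a chain of morphisms
of $\cD$ after its objects are replaced by $G$-translates. We call this
\emph{translating}. A $G$-cover extends to a $G$-cover between the idempotent
completions, which are triangulated by \cite{BS}.

Put $M_j=\CC[t]/(t^j)$. For $n\ge3$ let $\cS_n$ be the stable module category of
$\CC[t]/(t^n)$. Its indecomposables are $M_1,\dots,M_{n-1}$, and
$M_j[1]\cong M_{n-j}$. We write $\rad$ for the radical of a Krull--Schmidt
category. We use three standard facts.
\begin{enumerate}
\item[(S1)] The almost split sequences are
$0\to M_j\to M_{j-1}\oplus M_{j+1}\to M_j\to0$. So the irreducible maps go
$M_j\rightleftarrows M_{j+1}$, and $\cS_n$ has no proper nonzero thick subcategory.
\item[(S2)] $\rad^{n-1}=0$, and $\rad^{n-2}(M_j,M_{n-j})\ne0$ for every $j$.
\item[(S3)] Multiplication by $t$ lies in $\rad^2$. On $M_2\in\cS_5$ it does not
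lie in $\rad^3$.
\end{enumerate}
For (S2), a composite of $L$ standard irreducible maps $M_i\to M_j$ sends $1$ to
$t^u$, where $2u=L+j-i$. It is stably nonzero exactly when $u<j$ and $u<n-i$. This
forces $L\le n-2$, with equality for $M_j\to M_1\to M_{n-j}$. The same formula
gives (S3).

For a $G$-cover $\pi\colon\cD\to\cS_n$ and $Y\in\cD$, let $t_{Y,g}$ be the degree
$g$ component of multiplication by $t$ on $\pi Y$. Part (c) of the next lemma says
that every cover remembers the exponent $n$.

\begin{lemma}\label{lem:slope}
Let $\pi\colon\cD\to\cS_n$ be a $G$-cover, with $\cD$ nonzero and idempotent
complete.
\begin{enumerate}
\item[(a)] The space $\rad(\pi X,\pi Y)$ is graded, with degree $1$ part
$\rad(X,Y)$.
\item[(b)] Every object of $\cS_n$ is a direct summand of some $\pi X$.
\item[(c)] If $Y$ is indecomposable and $t_{Y,g}\notin\rad^3$, then
$g^{nN}Y[2N]\cong Y$ for some $N\ge1$.
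\end{enumerate}
\end{lemma}

\begin{proof}
The category $\cD$ is Hom-finite and Krull--Schmidt.

(a) Let $E=\End(\pi X\oplus\pi Y)$. In characteristic zero, $\rad E$ is the kernel
of the form $(a,b)\mapsto\tr(ab)$, where $\tr$ is the trace of left multiplication.
This trace vanishes on $E_g$ for $g\ne1$. Hence $\rad E$ is graded and contains
$\rad E_1$. Conversely $E_1\cap\rad E$ is a nilpotent ideal of $E_1$. This
proves (a).

Let $Y,Y'$ be indecomposable, and suppose that $\pi Y$ and $\pi Y'$ share a nonzero
summand. Then some homogeneous map $\pi Y\to\pi Y'$ is not radical, so $Y'$ is a
translate of $Y$. Thus there are finitely many $G$-orbits of indecomposables.
Since $\cS_n$ is Hom-finite, each object of $\cD$ has nonzero maps to only finitely
many indecomposables. That is, $\cD$ is locally finite.

We use the following consequence of the work of Xiao--Zhu and Amiot (\cite{XZ} and
\cite[\S\S1, 2, 4]{Am}). A Hom-finite, Krull--Schmidt, locally finite triangulated
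category over $\CC$ has a Serre functor $\nu$ and Auslander--Reiten triangles. Each
component of its Auslander--Reiten quiver is either finite or of the form
$\ZZ\Delta$ with $\Delta$ a Dynkin tree.

(b) Let $Y\in\cD$ be indecomposable, with Auslander--Reiten triangle
\[
\nu Y[-1]\to B\to Y\xrightarrow{w}\nu Y.
\]
Let $\lambda\colon\Hom(Y,\nu Y)\to\CC$ be the functional giving Serre duality.
Extend it by zero to the other components of $\Hom(\pi Y,\pi\nu Y)$. For
$M\in\cS_n$ consider the pairing
\[
\Hom(M,\pi\nu Y)\times\Hom(\pi Y,M)\to\CC,\qquad(a,b)\mapsto\lambda(ab).
\]
For $M=\pi X$ it is the direct sum of the Serre pairings for the objects $gX$, so
it is perfect. The objects $M$ for which it is perfect on all shifts of $M$ form a
thick subcategory. By (S1) it is therefore always perfect.

Let $r\colon M\to\pi Y$ be radical. For any $b\colon\pi Y\to M$, the degree $1$
component of $rb$ lies in $\rad\End(Y)$ by (a), and so is killed by $w$. Hence
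$\lambda(\pi(w)rb)=0$ for all $b$, and so $\pi(w)r=0$. Thus $r$ factors through the
radical map $\pi B\to\pi Y$.

Apply this to an irreducible map $M_{j\pm1}\to M_j$, where $M_j$ is a summand of
$\pi Y$. It is not in $\rad^2$, so $M_{j\pm1}$ is a summand of $\pi B$. Iterating
proves (b). The argument also shows that $B\ne0$.

(c) By (a), (b) and translating, $\rad^m(\pi X,\pi Y)$ is graded with degree $1$
part $\rad^m(X,Y)$, for every $m$. So $t_{Y,g}$ gives a morphism $gY\to Y$ in
$\rad^2\setminus\rad^3$. Hence the Auslander--Reiten quiver of $\cD$ has a path of
length $2$ from $gY$ to $Y$.

By (S2) and (b), $\rad^{n-1}=0$ in $\cD$, and there is a nonzero
$f\in\rad^{n-2}(Y,Y')$ with $Y'$ indecomposable. Serre duality gives
$h\colon Y'\to\nu Y$ with $hf\ne0$. Then $h$ is not radical, so $Y'\cong\nu Y$.
Thus there is a path of length $n-2$ from $Y$ to $\nu Y$. The Auslander--Reiten
triangle $\nu Y\to B[1]\to Y[1]$ extends it to a path of length $n$ from $Y$ to
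$Y[1]$.

So $g$ and $[1]$ act as commuting automorphisms on the component of $Y$. If this
component is finite, we are done. Otherwise it is $\ZZ\Delta$. Then there is a
function $\varphi$ from its vertices to $\ZZ$ that increases by $1$ along each
arrow. It is unique up to a constant and has finite fibres. Every automorphism
therefore changes $\varphi$ by a constant. By the two paths above, the constant is
$-2$ for $g$ and $n$ for $[1]$. So $g^n[2]$ permutes the finite fibre containing
$Y$.
\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection{The singularity category of $\Gamma$}

The element $t=x+y$ is central in $\Gamma$. A $\Gamma$-module is a triple
$(V,U,\alpha)$, where $V$ is a $\CC[t]/(t^4)$-module, $U$ is a
$\CC[t]/(t^5)$-module, and $\alpha\colon V\to U$ is $\CC[t]$-linear with
$t^2\alpha=0$. The indecomposable projectives are $(M_4,M_2,\mathrm{can})$ and
$(0,M_5,0)$. Put $V_j=(M_j,0,0)$ and $U_j=(0,M_j,0)$. The syzygies are
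\begin{equation}\label{eq:syz}
\Omega V_2\cong V_2\oplus U_2,\qquad
\Omega V_3\cong V_1\oplus U_2,\qquad
\Omega^2V_1\cong V_1\oplus U_1\oplus U_4.
\end{equation}
The first two formulas are immediate. For the third,
$\Omega V_1=(M_3,M_2,1\mapsto t)$. Its syzygy is $V_1\oplus(0,K,0)$, where $K$ is
the kernel of $(t,\mathrm{can})\colon M_2\oplus M_5\to M_2$. The module $K$ has
dimension $5$. It is the direct sum of the cyclic modules generated by $(t,0)$ and
$(1,-t)$, which have dimensions $1$ and $4$.

Let $X,Y$ be objects of an idempotent complete category, with $\End(Y)$
finite-dimensional and local. Put
\[
\mu_X(Y)=\sup\{m: Y^{\oplus m}\text{ is a direct summand of }X\}.
\]
This is the rank of the composition pairing
$\Hom(X,Y)\times\Hom(Y,X)\to\End(Y)/\rad=\CC$. Hence it is additive in $X$.

Let $\cS$ be the idempotent completion of $\Dsg(\Gamma)$. For an additive
subcategory $\mathcal X$, write $[\mathcal X]$ for the ideal of maps factoring
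through $\mathcal X$.

\begin{proposition}\label{prop:S}
\begin{enumerate}
\item[(a)] The functor $U\mapsto(0,U,0)$ identifies $\cS_5$ with a thick
subcategory $\cW\subset\cS$.
\item[(b)] The functor $(V,U,\alpha)\mapsto V$ induces a full triangle functor
$q\colon\cS\to\cS_4$, and $q(f)=0$ if and only if $f\in[\cW]$.
\item[(c)] Let $M_j$ be a summand of $qX$. Then $\mu_X(U_2)=\infty$ if $j=2$, and
$\mu_X(U_1)=\infty$ if $j=1,3$.
\item[(d)] Finitely many elements of $[\cW](X,X)$ generate a finite-dimensional
algebra. Every element of $\End(X)$ is algebraic over $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both functors are exact and preserve projectives. Since $\cS_4$ and $\cS_5$ are
idempotent complete, it suffices to prove (a) and (b) for $\Dsg(\Gamma)$. Recall
that every object of $\Dsg(\Gamma)$ is a shift of a module, that
$\Omega M\cong M[-1]$, and that morphisms between modules are given by
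$\varinjlim_m\underline{\Hom}(\Omega^mM,\Omega^mM')$; see \cite{KV,Be}.

(a) The functor is fully faithful on modules and preserves projective covers. So
it commutes with $\Omega$ and preserves stable Hom spaces. Hence it is fully
faithful on singularity categories. The image is thick because idempotents split
in $\cS_5$.

(b) The category $\md\CC[t]/(t^4)$ is the Serre quotient of $\md\Gamma$ by the
modules $(0,U,0)$. By \cite[Theorem 3.2]{Mi}, its bounded derived category is the
Verdier quotient of $\Db(\md\Gamma)$ by the thick subcategory that these modules
generate. Killing the projectives as well identifies $q$ with the Verdier quotient
$\Dsg(\Gamma)\to\Dsg(\Gamma)/\cW$. Its kernel on morphisms is therefore $[\cW]$.

Clearly $q$ is full on the objects $V_1,V_2,V_3$. Let $\mathcal V$ be the class of
objects isomorphic, in the additive quotient $\Dsg(\Gamma)/[\cW]$, to a finite
direct sum of these. It remains to show that $\mathcal V$ contains every object. By
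\eqref{eq:syz}, $\mathcal V$ is closed under $[\pm1]$, so it suffices to treat a
module $M=(V,U,\alpha)$.

Write $V=\bigoplus_iM_{j_i}$. Cover $M$ by one copy of $(M_4,M_2,\mathrm{can})$ for
each $i$, together with copies of $(0,M_5,0)$. The kernel has first component
$\bigoplus_it^{j_i}M_4$. Its structure map kills the summands with $j_i\ge2$, so
those that are nonzero split off as copies of $V_1$ or $V_2$. The remaining summand
$M'$ has as first component a sum of copies of $M_3$. By the same argument,
$M'[-1]$ is a sum of copies of $V_1$ and an object of $\cW$. So
$M'\in\mathcal V$, and hence $M\in\mathcal V$.

(c) By (b) there are maps $V_j\to X\to V_j$ whose composite is the identity modulo
$[\cW]$. So $V_j$ is a summand of $X\oplus W$ for some $W\in\cW$. As $\mu_W$ is
finite, we may assume that $X=V_j$. Now iterate \eqref{eq:syz}, using
$U_i[1]\cong U_{5-i}$.

(d) Finitely many elements of $[\cW](X,X)$ can be written as $a_ib_i$, all
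factoring through one $W\in\cW$. The algebra they generate lies in the
finite-dimensional space $\sum_{i,j}a_i\End(W)b_j$. By (b), $[\cW](X,X)$ has finite
codimension in $\End(X)$. So every endomorphism has a nonconstant polynomial lying
in $[\cW]$, and is therefore algebraic.
\end{proof}

By (c), $\Dsg(\Gamma)$ is not Hom-finite, so $\Gamma$ is not Iwanaga--Gorenstein.

\subsection{Every cover has unbounded self-extensions}

In $\Db(\cE)$ there are no negative extensions between objects of $\cE$. So every
object $Z$ of $\Db(\cE)$ satisfies $\Hom(Z,Z[r])=0$ for $r\ll0$. Theorem~\ref{C}
therefore follows from the next statement.

\begin{proposition}
Let $\pi\colon\cD\to\Dsg(\Gamma)$ be a $G$-cover whose image generates
$\Dsg(\Gamma)$ as a thick subcategory. Then there are $Z\in\cD$ and $c\ge1$ such
that $\Hom(Z,Z[cj])\ne0$ for all $j\in\ZZ$.
\end{proposition}

We shall show that $\pi$ induces covers of both $\cS_5$ and $\cS_4$. The central
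element $t$ then provides one group element $g$ to which
Lemma~\ref{lem:slope}(c) applies with both $n=5$ and $n=4$.

\begin{proof}
The conclusion passes from a direct summand to the whole object. So we may assume
that $\cD$ is idempotent complete and that the target is $\cS$. Let
$\cD_0=\{Y\in\cD:\pi Y\in\cW\}$. This is a $G$-stable thick subcategory, and
$\cD_0\to\cW\simeq\cS_5$ is a $G$-cover.

\smallskip\noindent\emph{Step 1: $\cD_0\ne0$.}
Since the image of $\pi$ generates, there is $X\in\cD$ with $q\pi X\ne0$. By
Proposition~\ref{prop:S}(c), $\mu_{\pi X}(W)=\infty$ for some indecomposable
$W\in\cW$. Let $e\in E=\End(\pi X)$ be an idempotent with image $W$. Embed the
finite-dimensional algebra $\End(q\pi X)$ in $\mathrm{Mat}_d(\CC)$. Since $E$ is
$G$-graded,
\[
\rho\colon E\to\mathrm{Mat}_d(\CC G),\qquad
\textstyle\sum_ga_g\mapsto\sum_gq(a_g)\,g
\]
is an algebra homomorphism.

Let $\theta$ be the trace on $\mathrm{Mat}_d(\CC G)$ that sums the coefficients of
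$1\in G$ in the diagonal entries. Kaplansky's theorem says that, for any group $G$,
$\theta(p)$ is a positive real number for every nonzero idempotent $p$
(\cite{Ka}; see also \cite{Em}). For every $m$, the algebra $E$ contains $m$
orthogonal idempotents with image isomorphic to $W$. Their images under $\rho$ all
have trace $\theta(\rho e)$. Hence $0\le m\,\theta(\rho e)\le d$ for all $m$, and
so $\rho e=0$. This says that every component $e_g$ lies in $[\cW]$.

By Proposition~\ref{prop:S}(d), the $e_g$ generate a finite-dimensional graded
subalgebra $E'\subset E$. Left multiplication by $e$ on $E'$ is a nonzero
idempotent operator, so it has nonzero trace. Left multiplication by $e_g$ has
trace zero for $g\ne1$. Thus $e_1$ is not nilpotent. Some polynomial in $e_1$
without constant term is therefore a nonzero idempotent. It has degree $1$ and lies
in $[\cW]$. Its image in $\cD$ is a nonzero object of $\cD_0$.

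\smallskip\noindent\emph{Step 2: the quotient is a cover of $\cS_4$.}
By Step 1 and Lemma~\ref{lem:slope}(b), every object of $\cW$ is a summand of an
object of $\pi\cD_0$. So every map in $[\cW](\pi X,\pi Y)$ factors through
$\pi\cD_0$. Decompose the two factors into homogeneous components and translate.
This shows that $[\cW](\pi X,\pi Y)$ is graded, with degree $1$ part
$[\cD_0](X,Y)$. By Proposition~\ref{prop:S}(b), $\Hom(q\pi X,q\pi Y)$ inherits a
grading, with degree $1$ part $\Hom(X,Y)/[\cD_0]$.

Let $s$ be a morphism of $\cD$ with cone in $\cD_0$. Then $q\pi(s)$ is invertible,
and its inverse has degree $1$. So $s$ is already invertible in the additive
quotient $\cD/[\cD_0]$. Therefore $\cD/[\cD_0]$ coincides with the Verdier quotient
$\cD/\cD_0$, and $q\pi\colon\cD/\cD_0\to\cS_4$ is a $G$-cover.

Idempotents lift modulo any ideal of an algebraic algebra. So $\cD/\cD_0$ is
idempotent complete, by Proposition~\ref{prop:S}(d). It is nonzero, as $q\pi\ne0$.
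By Lemma~\ref{lem:slope}(b), we can choose $Z\in\cD$ that is indecomposable in
$\cD/\cD_0$ and such that $M_2$ is a summand of $q\pi Z$. Then
$\mu_{\pi Z}(U_2)=\infty$.

\smallskip\noindent\emph{Step 3: splitting off summands of $Z$.}
Choose an indecomposable $Y_0\in\cD_0$ such that $U_2$ is a summand of $\pi Y_0$.
There are maps $\pi Y_0\to\pi Z\to\pi Y_0$ whose composite is not radical, and they
may be chosen homogeneous. Translating gives maps $Y_1\to Z\to Y_1'$ in $\cD$,
where $Y_1$ and $Y_1'$ are translates of $Y_0$. Their composite is an isomorphism,
by Lemma~\ref{lem:slope}(a). So $Z\cong Y_1\oplus Z_1$, and again
$\mu_{\pi Z_1}(U_2)=\infty$. Repeating, we obtain translates $Y_1,Y_2,\dots$ of
$Y_0$ with
\begin{equation}\label{eq:split}
Z\cong Y_1\oplus\dots\oplus Y_r\oplus Z_r\qquad\text{for every }r.
\end{equation}

\smallskip\noindent\emph{Step 4: choosing $g$.}
The central element $t$ acts naturally on $\cS$, compatibly with its actions on
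$\cS_5$ and $\cS_4$. For $X\in\cD$ write $t_{X,g}$ for its components on $\pi X$.
Each component commutes with the morphisms of $\cD$. So $t_{Z,g}$ is block diagonal
with respect to \eqref{eq:split}, with blocks $t_{Y_i,g}$ and $t_{Z_r,g}$.

By (S3), for each $i$ some $t_{Y_i,g}$ lies outside $\rad^3_{\cW}$. Only finitely
many $t_{Z,g}$ are nonzero, so a single $g$ works for infinitely many $i$. Fix this
$g$. Let $\Sigma$ be the set of isomorphism classes of indecomposables $Y\in\cD_0$
with $t_{Y,g}\notin\rad^3_\cW$. Then
\begin{equation}\label{eq:inf}
\textstyle\sum_{Y\in\Sigma}\mu_Z(Y)=\infty.
\end{equation}

The block decompositions show that $t_{Z,g}$ acts with infinite rank on
$\Hom(U_1\oplus\dots\oplus U_4,\pi Z)$. Maps in $[\cW]$ act with finite rank. Hence
$q(t_{Z,g})\ne0$. In $\cS_4$ we have $\rad^3=0$. So Lemma~\ref{lem:slope}(c)
applies to $Z\in\cD/\cD_0$. It gives $N\ge1$ such that
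\[
FZ\cong Z\ \text{ in }\cD/[\cD_0],\qquad\text{where }F=g^{4N}[2N].
\]

\smallskip\noindent\emph{Step 5: half an $F$-orbit of summands.}
By the last display, there is $W\in\cD_0$ such that $Z$ is a summand of
$FZ\oplus W$ and $FZ$ is a summand of $Z\oplus W$. For indecomposable $Y\in\cD_0$
we have $\mu_{FZ}(FY)=\mu_Z(Y)$. Therefore
\[
\mu_Z(FY)\le\mu_Z(Y)+\mu_W(FY),\qquad \mu_Z(Y)\le\mu_Z(FY)+\mu_W(FY).
\]
So $\mu_Z(Y)$ is infinite if and only if $\mu_Z(FY)$ is. Moreover
$\mu_Z(FY)=\mu_Z(Y)$ for all $Y$ outside a finite set $\Phi$ of isomorphism
classes.

We claim that there is $Y\in\Sigma$ such that $F^jY$ is a summand of $Z$ for all
$j\ge0$, or for all $j\le0$. This is clear if $\mu_Z(Y)=\infty$ for some
$Y\in\Sigma$. Otherwise, by \eqref{eq:inf}, infinitely many $Y\in\Sigma$ are
summands of $Z$. Only finitely many $Y$ have the property that both
$\{F^jY\}_{j\ge0}$ and $\{F^jY\}_{j<0}$ meet $\Phi$. Indeed, such a $Y$ lies between
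two elements of $\Phi$ on one of the finitely many $F$-orbits that meet $\Phi$. For
any other summand $Y\in\Sigma$ of $Z$, the function $j\mapsto\mu_Z(F^jY)$ is
constant on $j\ge0$ or on $j\le0$. This proves the claim.

\smallskip\noindent\emph{Step 6: conclusion.}
Take $Y$ as in the claim. Lemma~\ref{lem:slope}(c), now applied to
$\cD_0\to\cS_5$, gives $N'\ge1$ with $g^{5N'}Y\cong Y[-2N']$. Hence
\[
F^{5N'}Y\cong g^{20NN'}Y[10NN']\cong Y[-8NN'+10NN']=Y[c],\qquad c=2NN'.
\]
So $Y[cj]$ is a summand of $Z$ for all $j\ge0$, or for all $j\le0$. For each such
$j$, the objects $Z$ and $Z[cj]$ share the summand $Y[cj]$, while $Z$ and $Z[-cj]$
share the summand $Y$. Thus $\Hom(Z,Z[cj])\ne0$ for all $j\in\ZZ$.
\end{proof}

\end{document}
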